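\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Hpq}{\mathbf{H}^{p,q-1}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bd}{\partial_\infty\Gamma}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ob}{\operatorname{b}}

\title{An elementary proof of Li's obstruction for Anosov representations into $\PO(p,q)$}
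\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kewei Li proved that, for $p>q\geq2$, a word hyperbolic group with a $\{P_1,P_q\}$-Anosov representation into $\PO(p,q)$ has virtual cohomological dimension at most $p-1$. We give a short proof of this theorem. It uses no differentiability of the limit set, no hyperconvexity, and no result on compact quotients or convex cocompactness. The argument takes one supporting hyperplane of the limit set and magnifies a point of contact. It also shows, without the Kassel--Tholozan criterion, that an $\Hpq$-convex cocompact group never gives a compact quotient of $\Hpq$.
\end{abstract}

\section{Introduction}

An Anosov representation, in the sense of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, embeds the Gromov boundary $\bd$ of a word hyperbolic group $\Ga$ into a flag manifold as a set of pairwise transverse flags. There is only so much room for such a set, and this bounds the virtual cohomological dimension $\vcd(\Ga)$ (see, for instance, \cite{GW,CT}).

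Write $P_k<\PO(p,q)$ for the stabilizer of an isotropic $k$-plane of $\R^{p,q}$. For $p>q$, Guichard and Wienhard \cite[Prop.~8.3]{GW} showed that a $P_1$-Anosov or a $P_q$-Anosov representation forces $\vcd(\Ga)\leq p$. Li recently found that the two conditions together make the inequality strict. The purpose of this paper is to give a simpler proof of that result.

\begin{maintheo}[Li \cite{Li}]
Let $p>q\geq2$. Every word hyperbolic group $\Ga$ that admits a $\{P_1,P_q\}$-Anosov representation $\rho:\Ga\to\PO(p,q)$ satisfies $\vcd(\Ga)<p$.
\end{maintheo}

Neither inequality in the hypothesis can be dropped. Uniform lattices of $\PO(p,1)$ are counterexamples for $q=1$, and \cite{Li} points to a counterexample of Monclair for $p=q=4$.

\paragraph{The original proof.}
Assuming $\vcd(\Ga)=p$, Li applies the Kassel--Tholozan criterion \cite{KT} to obtain a compact quotient of the pseudo-Riemannian hyperbolic space $\Hpq$, and counts ends to see that $\bd$ is connected. Results of Danciger--Gu\'eritaud--Kassel \cite{DGK2} then make the limit set a negative sphere, hence the graph of a strictly $1$-Lipschitz map $\Sph^{p-1}\to\Sph^{q-1}$. The central step is the $\mathcal C^1$ regularity theorem for hyperconvex representations of Pozzetti--Sambarino--Wienhard \cite{PSW} (see also Zhang--Zimmer \cite{ZZ}). It implies that this map is a submersion, which is impossible. The submersion argument also appears in Bogachev's work on $\mathcal C^1$ limit sets \cite{Bog}.

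Our proof quotes none of these results. Besides the basic properties of Anosov representations, it needs two classical facts about hyperbolic groups: the theorem of Bestvina and Mess, and the fact that all boundary points are conical.

\paragraph{Convex cocompactness and compact quotients.}
Li deduced the following statement, conjectured by Kassel, Morita and Tholozan, from the Main Theorem. That deduction uses the difficult direction of \cite{KT}, namely that compact quotients of $\Hpq$ come from Anosov subgroups. Our argument gives the statement directly.

\begin{coro}[Li \cite{Li}]\label{coro}
Let $p>q\geq2$. No $\Hpq$-convex cocompact subgroup of $\PO(p,q)$, in the sense of \cite{DGK1}, acts properly discontinuously and cocompactly on $\Hpq$.
\end{coro}

\paragraph{Outline of the proof.}
Assume $\vcd(\Ga)\geq p$. Then every continuous injection of $\bd$ into $\Sph^{p-1}$ is onto, and three applications of this remark show that the limit set is a negative graph over $\Sph^{p-1}$. By the intermediate value theorem, the limit set has a supporting hyperplane $v^\perp$ with $v$ a negative vector.

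We magnify a point of contact by a sequence $(\ga_n)$ in $\Ga$. The $P_q$-Anosov condition sends $\rho(\ga_n)v$ to infinity, so its direction subconverges to an isotropic line. This line belongs to the limit set and is orthogonal to two distinct points of the limit set, which contradicts transversality.

\paragraph{Origin of the ingredients.}
The contribution of this paper is the magnification argument, Proposition~\ref{key}, which replaces the $\mathcal C^1$ theory. The lemmas leading to it are essentially known, and we include their proofs because each takes a few lines. Lemma~\ref{escape} is an instance of the easy half of the properness criterion of Benoist \cite{Ben} and Kobayashi \cite{Ko96}, applied to Anosov representations in \cite{GGKW}. In Lemma~\ref{negative}, we slice the limit planes by a fixed subspace as Canary--Tsouvalas do \cite{CT}, and the sign argument comes from \cite{DGK1,DGK2}. Lemma~\ref{support} is part of the standard picture of a negative sphere and its invisible domain, which goes back to Mess \cite{Mess} in anti-de Sitter geometry; see \cite[\S11]{DGK2} and \cite[\S3]{BK}. Finally, for $q=2$ and a $\mathcal C^1$ limit set, Glorieux--Monclair \cite{GM} already use a point where the graph attains a maximum. Our point of contact plays a similar role.

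\paragraph{Organization of the paper.}
Section~\ref{pre} fixes notation, states the three results quoted in the proof of the Main Theorem, and draws two quick consequences. Section~\ref{main} proves the Main Theorem and Corollary~\ref{coro}.

\section{Preliminaries}\label{pre}

Throughout, $p>q\geq2$, the group $\Ga$ is word hyperbolic, and $|\ga|$ is the word length of $\ga\in\Ga$.

\subsection{The space $\R^{p,q}$}

We write vectors of $\R^{p,q}=\R^p\times\R^q$ as $v=(v_+,v_-)$, denote the Euclidean norm by $\|\cdot\|$, and set
\[\ob(v,w)=v_+\cdot w_+-v_-\cdot w_-\ .\]
A vector $v$ is \emph{negative} if $\ob(v,v)<0$, and \emph{isotropic} if $\ob(v,v)=0$, that is, if $\|v_+\|=\|v_-\|$. The space $\Hpq$ consists of the lines spanned by negative vectors. The space of isotropic lines is doubly covered by $\Sph^{p-1}\times\Sph^{q-1}\subset\R^{p,q}$. Two distinct unit vectors have scalar product less than $1$, so for distinct $u,u'\in\Sph^{p-1}\times\Sph^{q-1}$ we have
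\begin{equation}\label{signs}
u_+=u'_+\ \Longrightarrow\ \ob(u,u')>0\ ,\qquad\qquad u_-=u'_-\ \Longrightarrow\ \ob(u,u')<0\ .
\end{equation}

Let $(\epsilon_i)$ and $(\epsilon'_i)$ be the standard bases of $\R^p$ and $\R^q$. The vectors
\[e_i=\tfrac1{\sqrt2}(\epsilon_i,\epsilon'_i)\ ,\quad f_i=\tfrac1{\sqrt2}(\epsilon_i,-\epsilon'_i)\quad(1\leq i\leq q)\ ,\qquad l_j=(\epsilon_{q+j},0)\quad(1\leq j\leq p-q)\]
form a Euclidean orthonormal basis. By the Cartan decomposition, each $g\in\OO(p,q)$ is a product $kak'$, where $k,k'\in\OO(p)\times\OO(q)$ and
\[ae_i=\exp(\mu_i(g))\,e_i\ ,\qquad af_i=\exp(-\mu_i(g))\,f_i\ ,\qquad al_j=l_j\ ,\]
for unique numbers $\mu_1(g)\geq\dots\geq\mu_q(g)\geq0$. Both $\mu_i(g)$ and $\|gv\|$ depend only on the class of $g$ in $\PO(p,q)$.

\subsection{Anosov representations}

We need only the following part of the usual characterization. Item (2) has this form because, for $p>q$, the simple root associated with $P_q$ is the coordinate $\mu_q$.

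\begin{theo}[{\cite[Th.~1.3]{GGKW}}]\label{anosov}
Let $\rho:\Ga\to\PO(p,q)$ be $P_k$-Anosov, where $1\leq k\leq q$.
\begin{itemize}
\item[(1)] There is a continuous $\rho$-equivariant map $\xi^k$ from $\bd$ to the space of isotropic $k$-planes which is transverse: $\xi^k(x)\cap\xi^k(y)^\perp=\{0\}$ whenever $x\neq y$.
\item[(2)] If $k=q$, then $\mu_q(\rho(\ga))\to\infty$ as $|\ga|\to\infty$.
\end{itemize}
\end{theo}

\begin{lem}\label{escape}
If $\rho$ is $P_q$-Anosov and $v$ is negative, then $\|\rho(\ga)v\|\to\infty$ as $|\ga|\to\infty$.
\end{lem}

\begin{proof}
Given $g=kak'$ as above, write $k'v=\sum r_ie_i+\sum s_if_i+\sum t_jl_j$. Since $k$ and $k'$ preserve both $\ob$ and the norm,
\[\ob(v,v)=2\,r\cdot s+\|t\|^2\geq-2\|r\|\|v\|\ ,\]
and therefore
\[\|gv\|\geq\exp(\mu_q(g))\,\|r\|\geq\exp(\mu_q(g))\,\frac{-\ob(v,v)}{2\|v\|}\ .\]
Now apply Theorem~\ref{anosov}(2).
\end{proof}

\subsection{The Gromov boundary}

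Whenever we write $\vcd(\Ga)$, the group $\Ga$ is understood to be virtually torsion-free. Nothing is lost: an Anosov representation has finite kernel, so $\Ga$ can be replaced by its image, which is virtually torsion-free by Selberg's lemma.

\begin{theo}[Bestvina--Mess {\cite[Coro.~1.3 and 1.4]{BM}}]\label{BM}
If $n=\vcd(\Ga)\geq2$, then the \v{C}ech cohomology group $\check H^{n-1}(\bd;\Z)$ is nonzero.
\end{theo}

More precisely, Bestvina and Mess identify this group with $H^n(\Ga_0;\Z\Ga_0)$, where $\Ga_0<\Ga$ is torsion-free of finite index, and the latter is nonzero by \cite[Prop.~VIII.6.7]{Br}. The hypothesis on dimension will enter through the next lemma.

\begin{lem}\label{onto}
If $\vcd(\Ga)\geq p$, then every continuous injection $\bd\to\Sph^{p-1}$ is onto, and hence a homeomorphism.
\end{lem}

\begin{proof}
Otherwise $\bd$ is homeomorphic to a compact subset of $\R^{p-1}$. The \v{C}ech cohomology of such a set vanishes in all degrees $\geq p-1$, by Alexander duality. This contradicts Theorem~\ref{BM}.
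\end{proof}

The last fact we quote says that every point of $\bd$ is a conical limit point.

\begin{theo}[{\cite{Bow,Tuk}}]\label{conical}
Suppose that $\bd$ is infinite, and let $x\in\bd$. There are a sequence $(\ga_n)$ of distinct elements of $\Ga$ and two distinct points $x_\infty,y_\infty\in\bd$ such that
\[\ga_nx\to x_\infty\qquad\text{and}\qquad\ga_ny\to y_\infty\quad\text{for every }y\neq x\ .\]
\end{theo}

\section{The obstruction via supporting hyperplanes}\label{main}

\subsection{Negativity of the limit set}

\begin{defn}
Let $\rho:\Ga\to\PO(p,q)$ be $P_1$-Anosov. A \emph{negative lift} of $\xi^1$ is a continuous map $\sigma=(\sigma_+,\sigma_-):\bd\to\Sph^{p-1}\times\Sph^{q-1}$ such that $\sigma(x)\in\xi^1(x)$ for all $x$, and $\ob(\sigma(x),\sigma(y))<0$ for all $x\neq y$.
\end{defn}

\begin{lem}\label{negative}
If $\rho$ is $\{P_1,P_q\}$-Anosov and $\vcd(\Ga)\geq p$, then $\xi^1$ has a negative lift.
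\end{lem}

\begin{proof}
Fix $w\in\Sph^{q-1}$. Vectors of $\xi^q(x)$ satisfy $\|v_+\|=\|v_-\|$, so $v\mapsto v_-$ is an isomorphism from $\xi^q(x)$ onto $\R^q$. Thus there is a unique $h(x)\in\Sph^{p-1}$ with $(h(x),w)\in\xi^q(x)$. The map $h$ is continuous, and it is injective because transversality gives $\xi^q(x)\cap\xi^q(y)=\{0\}$ for $x\neq y$. By Lemma~\ref{onto}, $\bd$ is homeomorphic to $\Sph^{p-1}$.

As $p\geq3$, this sphere is simply connected, so $\xi^1$ lifts to a continuous map $\sigma:\bd\to\Sph^{p-1}\times\Sph^{q-1}$. By transversality, $\ob(\sigma(x),\sigma(y))$ does not vanish on the space of pairs of distinct points of $\bd$. That space is connected, so the sign is constant. Since $\Sph^{q-1}$ embeds as a proper subset of $\Sph^{p-1}$, Lemma~\ref{onto} shows that $\sigma_-$ is not injective. By \eqref{signs}, the sign is therefore negative.
\end{proof}

\subsection{A negative vector that does not escape}

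The heart of the proof is the following statement, which does not involve $P_q$.

\begin{prop}\label{key}
Suppose that $\vcd(\Ga)\geq p$, that $\rho:\Ga\to\PO(p,q)$ is $P_1$-Anosov, and that $\xi^1$ has a negative lift $\sigma$. Then there is a negative vector $v$ such that $\|\rho(\ga)v\|$ does not tend to infinity as $|\ga|\to\infty$.
\end{prop}

We find $v$ with the help of the support function
\[m(v)=\max_{z\in\bd}\ob(v,\sigma(z))\ ,\qquad v\in\R^{p,q}\ ,\]
which is continuous because $\bd$ is compact.

\begin{lem}\label{support}
Under the hypotheses of Proposition~\ref{key}:
\begin{itemize}
\item[(1)] the map $\sigma_+:\bd\to\Sph^{p-1}$ is a homeomorphism;
\item[(2)] every nonzero isotropic vector $u$ with $m(u)\leq0$ is a multiple of some $\sigma(z)$;
\item[(3)] there is a negative vector $v$ with $m(v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Negativity and \eqref{signs} make $\sigma_+$ injective, so Lemma~\ref{onto} applies.

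(2) After a positive rescaling, $u\in\Sph^{p-1}\times\Sph^{q-1}$. Choose $z$ with $\sigma_+(z)=u_+$. Since $\ob(u,\sigma(z))\leq0$, we get $u=\sigma(z)$ from \eqref{signs}.

(3) Let $w=\sigma(y)+\sigma(y')$ with $y\neq y'$. Then $\ob(w,\sigma(z))<0$ for every $z$, so $w$ is negative and $m(w)<0<m(-w)$. The set of negative vectors deformation retracts onto $\{0\}\times(\R^q\setminus\{0\})$, which is connected since $q\geq2$. Hence $m$ vanishes at some negative vector.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $v$ from Lemma~\ref{support}(3), and a point $x\in\bd$ with $\ob(v,\sigma(x))=0$. Let $\ga_n$, $x_\infty$ and $y_\infty$ be given by Theorem~\ref{conical} for this $x$. Lift $\rho(\ga_n)$ to $g_n\in\OO(p,q)$. By equivariance,
\[g_n\sigma(z)=\lambda_n(z)\,\sigma(\ga_nz)\]
for a continuous, nowhere vanishing function $\lambda_n$ on $\bd$. Since $\bd$ is connected, we can choose the sign of $g_n$ so that $\lambda_n>0$.

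Fix two distinct points $y,y'\in\bd\setminus\{x\}$. We have
\[0\neq\ob(\sigma(y),\sigma(y'))=\lambda_n(y)\,\lambda_n(y')\,\ob(\sigma(\ga_ny),\sigma(\ga_ny'))\ ,\]
and the last factor tends to $\ob(\sigma(y_\infty),\sigma(y_\infty))=0$. Hence $\lambda_n(y)\lambda_n(y')\to\infty$. After passing to a subsequence and possibly exchanging $y$ and $y'$, we may assume that $\lambda_n(y)\geq1$ for all $n$.

Suppose that $\|g_nv\|\to\infty$. Along a further subsequence, $u_n=g_nv/\|g_nv\|$ converges to a unit vector $u$. This vector is isotropic, because $\ob(u_n,u_n)=\ob(v,v)/\|g_nv\|^2\to0$. For every $z\in\bd$, the invariance of $\ob$ gives
\begin{equation}\label{identity}
\ob(u_n,\sigma(\ga_nz))=\frac{\ob(v,\sigma(z))}{\lambda_n(z)\,\|g_nv\|}\ .
\end{equation}
We use the right-hand side of \eqref{identity} in three ways.
\begin{itemize}
\item It is nonpositive for all $z$. Hence $m(u_n)\leq0$, and so $m(u)\leq0$.
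\item It is zero for $z=x$. Hence $\ob(u,\sigma(x_\infty))=0$.
\item It tends to zero for $z=y$. Hence $\ob(u,\sigma(y_\infty))=0$.
\end{itemize}
By the first point and Lemma~\ref{support}(2), $u$ is a nonzero multiple of $\sigma(z_0)$ for some $z_0\in\bd$. But $\ob(\sigma(z_0),\sigma(z))$ vanishes only for $z=z_0$. The other two points then give $x_\infty=z_0=y_\infty$, a contradiction.

Thus $\|g_nv\|$ does not tend to infinity. The $\ga_n$ are distinct, so $|\ga_n|\to\infty$, and the proposition follows.
\end{proof}

\subsection{Proofs of the Main Theorem and of Corollary~\ref{coro}}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\vcd(\Ga)\geq p$. By Lemma~\ref{negative}, the map $\xi^1$ has a negative lift. The negative vector provided by Proposition~\ref{key} then contradicts Lemma~\ref{escape}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Suppose that $\Ga<\PO(p,q)$ is $\Hpq$-convex cocompact and acts properly discontinuously and cocompactly on $\Hpq$. In particular $\Ga$ is infinite. By \cite[Th.~1.24]{DGK2}, convex cocompactness implies that $\Ga$ is word hyperbolic, that its inclusion is $P_1$-Anosov, and that one can choose vectors $\sigma(x)\in\xi^1(x)$ with $\ob(\sigma(x),\sigma(y))<0$ for all $x\neq y$. Rescale these by positive factors so that they lie in $\Sph^{p-1}\times\Sph^{q-1}$. Then $\sigma$ is continuous: away from any given point $y$, it selects the lift of $\xi^1(x)$ that pairs negatively with $\sigma(y)$. So $\sigma$ is a negative lift.

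By Kobayashi's dimension formula \cite[Coro.~5.5]{Ko89}, a virtually torsion-free subgroup acting properly discontinuously and cocompactly on $\Hpq$ has virtual cohomological dimension $p$. Proposition~\ref{key} therefore yields a negative vector $v$ and $R>0$ such that $\|\ga v\|\leq R$ for infinitely many $\ga\in\Ga$. All these elements send $[v]$ into the compact set
\[\{[w]:\ \ob(w,w)=\ob(v,v),\ \|w\|\leq R\}\subset\Hpq\ ,\]
which contradicts proper discontinuity.
\end{proof}

\begin{thebibliography}{GGKW17}
\small

\bibitem[Ben96]{Ben} Y.~Benoist. Actions propres sur les espaces homog\`enes r\'eductifs. \emph{Ann. of Math.} 144 (1996), 315--347.

\bibitem[BK23]{BK} J.~Beyrer and F.~Kassel. $\mathbb H^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces. arXiv:2305.15031.

\bibitem[BM91]{BM} M.~Bestvina and G.~Mess. The boundary of negatively curved groups. \emph{J. Amer. Math. Soc.} 4 (1991), 469--481.

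\bibitem[Bog26]{Bog} N.~Bogachev. $C^1$-rigidity of $\mathbb H^{p,q}$-convex cocompact representations of Gromov hyperbolic groups. arXiv:2611.03539.

\bibitem[Bow99]{Bow} B.~H. Bowditch. Convergence groups and configuration spaces. In \emph{Geometric Group Theory Down Under}, de Gruyter, 1999, 23--54.

\bibitem[Bro82]{Br} K.~S. Brown. \emph{Cohomology of Groups}. Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CT20]{CT} R.~Canary and K.~Tsouvalas. Topological restrictions on Anosov representations. \emph{J. Topol.} 13 (2020), 1497--1520.

\bibitem[DGK18]{DGK1} J.~Danciger, F.~Gu\'eritaud and F.~Kassel. Convex cocompactness in pseudo-Riemannian hyperbolic spaces. \emph{Geom. Dedicata} 192 (2018), 87--126.

\bibitem[DGK24]{DGK2} J.~Danciger, F.~Gu\'eritaud and F.~Kassel. Convex cocompact actions in real projective geometry. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 57 (2024). arXiv:1704.08711.

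\bibitem[GGKW17]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard. Anosov representations and proper actions. \emph{Geom. Topol.} 21 (2017), 485--584.

\bibitem[GM18]{GM} O.~Glorieux and D.~Monclair. Regularity of limit sets of AdS quasi-Fuchsian groups. arXiv:1809.10639.

\bibitem[GW12]{GW} O.~Guichard and A.~Wienhard. Anosov representations: domains of discontinuity and applications. \emph{Invent. Math.} 190 (2012), 357--438.

\bibitem[Kob89]{Ko89} T.~Kobayashi. Proper action on a homogeneous space of reductive type. \emph{Math. Ann.} 285 (1989), 249--263.

\bibitem[Kob96]{Ko96} T.~Kobayashi. Criterion for proper actions on homogeneous spaces of reductive groups. \emph{J. Lie Theory} 6 (1996), 147--163.

\bibitem[KT24]{KT} F.~Kassel and N.~Tholozan. Sharpness of proper and cocompact actions on reductive homogeneous spaces. arXiv:2410.08179.

\bibitem[Lab06]{Lab} F.~Labourie. Anosov flows, surface groups and curves in projective space. \emph{Invent. Math.} 165 (2006), 51--114.

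\bibitem[Li26]{Li} K.~Li. Topological obstruction for Anosov representations into $\PO(p,q)$. arXiv:2610.20197.

\bibitem[Mes07]{Mess} G.~Mess. Lorentz spacetimes of constant curvature. \emph{Geom. Dedicata} 126 (2007), 3--45.

\bibitem[PSW21]{PSW} M.~B. Pozzetti, A.~Sambarino and A.~Wienhard. Conformality for a robust class of non-conformal attractors. \emph{J. Reine Angew. Math.} 774 (2021), 1--51.

\bibitem[Tuk98]{Tuk} P.~Tukia. Conical limit points and uniform convergence groups. \emph{J. Reine Angew. Math.} 501 (1998), 71--98.

\bibitem[ZZ24]{ZZ} T.~Zhang and A.~Zimmer. Regularity of limit sets of Anosov representations. \emph{J. Topol.} 17 (2024).

\end{thebibliography}

\end{document}
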